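\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,mathtools,amsthm,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\lk}{lk}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\begin{document}
\title{Sharp collapsibility bounds for complexes of graphs with bounded independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vertex sets of a graph $G$ that contain no independent set of size $n$ form a simplicial complex $I_n(G)$. Kim and Lew showed that the largest collapsibility number of $I_n(G)$, over graphs of maximum degree at most $\Delta$, lies between roughly $\Delta n/2$ and $\Delta n$. We determine it asymptotically for every $\Delta\geq 39$: as $n\to\infty$, it equals
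\[
\left(\Delta-1+\frac{2}{\Delta}+o(1)\right)n,
\]
and so does the largest Leray number. For every $\Delta\geq3$ the lower bound still holds, and it is sharp among graphs with independence number $n$. As an application, we prove:

If $G$ has maximum degree at most $\Delta$, where $\Delta\geq 39$, then any $\lfloor(\Delta-1+2/\Delta)(n-1)\rfloor+1$ independent sets of size $n$ in $G$ have a rainbow independent set of size $n$.
\end{abstract}

\section{Introduction}

Let $X$ be a finite simplicial complex and let $d\geq0$ be an integer. Suppose that $\sigma\in X$ has at most $d$ vertices and lies in only one maximal face. The removal of all faces containing $\sigma$ is called an \emph{elementary $d$-collapse}. If such steps can remove every face of $X$, then $X$ is \emph{$d$-collapsible}. The least such $d$ is the \emph{collapsibility number} $C(X)$. It is bounded from below by a homological parameter, the \emph{Leray number} $L(X)$.

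For a graph $G=(V,E)$, write $\alpha(G)$ for its independence number. Kim and Lew \cite{KL} studied the complexes
\[
I_n(G)=\{U\subset V:\ \alpha(G[U])<n\},\qquad n\geq1.
\]
Their motivation was a problem of Aharoni, Briggs, Kim and Kim \cite{ABKK}. A \emph{rainbow set} for a list of sets consists of distinct elements chosen from distinct entries of the list. Let $f_G(n)$ be the least $t$ such that every list of $t$ independent sets of size $n$ in $G$ has an independent rainbow set of size $n$. The topological colorful Helly theorem of Kalai and Meshulam \cite{KM05} has the following consequence.

\begin{proposition}[see \cite{KL}]\label{prop:helly}
Every graph $G$ satisfies $f_G(n)\leq C(I_n(G))+1$.
\end{proposition}

For graphs of maximum degree at most $\Delta$, it is shown in \cite{ABKK} that $f_G(n)\leq\Delta(n-1)+1$, and the bound $\lceil(\Delta+1)/2\rceil(n-1)+1$ is conjectured there. Let $g_\Delta(n)$ be the maximum of $C(I_n(G))$ over the same graphs. Kim and Lew proved
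\begin{equation}\label{eq:KL}
\left\lceil\frac{\Delta+1}{2}\right\rceil(n-1)\leq g_\Delta(n)\leq\Delta(n-1),
\end{equation}
with equality on the left when $\Delta\leq2$ or $n\leq3$. They asked whether equality always holds on the left, and answered negatively for $\Delta=3$ by showing that $g_3(8k)\geq17k-1$. They then posed the problem of finding $g_3(n)$. They also conjectured that
\begin{equation}\label{eq:link}
C(\lk(I_n(G),A))\leq\left\lfloor\frac{(n-1)\Delta}{2}\right\rfloor
\end{equation}
for every independent set $A$ of size $n-1$, and proved this for claw-free graphs.

We show that neither side of \eqref{eq:KL} gives the true rate of growth. Put
\[
c_\Delta=\Delta-1+\frac2\Delta .
\]
We prove three theorems.

\begin{theorem}\label{thm:main}
Let $\Delta\geq39$, and let $G$ be a graph with maximum degree at most $\Delta$. For every $n\geq1$,
\[
C(I_n(G))\leq c_\Delta(n-1).
\]
\end{theorem}

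\begin{theorem}\label{thm:alpha}
Let $\Delta\geq2$, and let $G$ be a graph with maximum degree at most $\Delta$. For every $n\geq1$,
\[
C(I_n(G))\leq c_\Delta\,\alpha(G).
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\Delta\geq3$ and $\varepsilon>0$. For all sufficiently large $n$ there is a graph $G$ with maximum degree at most $\Delta$ and $\alpha(G)=n$ such that
\[
L(I_n(G))\geq(c_\Delta-\varepsilon)n .
\]
Moreover, $L(\lk(I_n(G),A))\geq(c_\Delta-1-\varepsilon)n$ for some independent set $A$ of size $n-1$.
\end{theorem}

Together they determine the growth rate exactly.

\begin{corollary}\label{cor:limit}
For every $\Delta\geq39$,
\[
\lim_{n\to\infty}\frac{g_\Delta(n)}{n}=\Delta-1+\frac2\Delta .
\]
The same holds for every $\Delta\geq3$ if the maximum defining $g_\Delta(n)$ is restricted to graphs with $\alpha(G)=n$. Both statements remain true with $L$ in place of $C$.
\end{corollary}

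Theorem \ref{thm:lower} also shows that, for every $\Delta\geq3$ and all large $n$, the left inequality in \eqref{eq:KL} is strict and the conjectured bound \eqref{eq:link} is false. For $\Delta=3$ it raises the constant $17/8$ of \cite{KL} to $8/3$. For $3\leq\Delta\leq38$ we do not determine the growth of $g_\Delta(n)$ without the restriction on $\alpha(G)$.

Theorem \ref{thm:main} and Proposition \ref{prop:helly} improve the upper bound of \cite{ABKK} for rainbow independent sets.

\begin{corollary}\label{cor:rainbow}
If $G$ has maximum degree at most $\Delta$, where $\Delta\geq39$, then $f_G(n)\leq\lfloor c_\Delta(n-1)\rfloor+1$.
\end{corollary}

The constant $c_\Delta$ can be seen in a graph that is partitioned into $n$ cliques. If every vertex is to matter for the existence of an independent set of size $n$, then a clique of size $q$ must account for about $q-1$ of the edges between the cliques. The degree bound allows at most $q(\Delta+1-q)$ such edges at this clique, and each edge has two ends. The largest average size compatible with these two conditions is $c_\Delta$. It is attained by cliques of sizes $\Delta$ and $\Delta-1$ in the ratio $2:(\Delta-2)$.

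Section \ref{sec:prelim} collects definitions and known results. Section \ref{sec:tools} gives two tools for bounding collapsibility numbers. Section \ref{sec:critical} contains edge estimates for critical graphs, which allow us to apply the count above to arbitrary graphs. Theorems \ref{thm:main} and \ref{thm:alpha} are proved in Section \ref{sec:degree}, and Theorem \ref{thm:lower} in Section \ref{sec:lower}. Section \ref{sec:open} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

We abbreviate $S\cup\{v\}$ to $S+v$ and $S\setminus\{v\}$ to $S-v$. For every integer $x$ we put $\binom x2=x(x-1)/2$; this is never negative.

\subsection{Simplicial complexes}

For a vertex $v$ and a face $\tau$ of $X$, the \emph{deletion} and the \emph{link} are
\[
X\setminus v=\{\sigma\in X: v\notin\sigma\},\qquad
\lk(X,\tau)=\{\sigma:\ \sigma\cap\tau=\emptyset,\ \sigma\cup\tau\in X\}.
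\]
The complex $X$ is a \emph{cone over $v$} if $\sigma+v\in X$ for all $\sigma\in X$.

\begin{lemma}[Tancer \cite{Tancer}]\label{lem:tancer}
For every vertex $v$ of $X$,
\[
C(X)\leq\max\{C(X\setminus v),\,C(\lk(X,\{v\}))+1\}.
\]
If $X$ is a cone over $v$, then $C(X)=C(X\setminus v)$.
\end{lemma}

\subsection{Homology and Leray numbers}

We use reduced homology with real coefficients. The Leray number $L(X)$ is the least $d$ such that $\tilde H_i(Y)=0$ for all induced subcomplexes $Y$ of $X$ and all $i\geq d$. Wegner \cite{Wegner} showed that $L(X)\leq C(X)$.

\begin{lemma}[see \cite{KM06}]\label{lem:leraylink}
If $\tilde H_{i}(\lk(X,\tau))\neq0$ for some $\tau\in X$, then $L(X)\geq i+1$.
\end{lemma}

We also use a case of the Nerve Theorem \cite{Bjorner}: if all intersections of one or more of the complexes $X_1,\dots,X_r$ are cones, then their union has trivial reduced homology.

\subsection{Graphs}

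Graphs are finite and simple. When the graph $G$ is understood, $\alpha(U)$ stands for $\alpha(G[U])$. The set of neighbors of a vertex or a set is denoted by $N(\cdot)$. Two distinct vertices $u,v$ are \emph{twins} if $N(u)+u=N(v)+v$.

If the vertex set of a graph is partitioned into parts, a \emph{transversal} is an independent set with exactly one vertex in each part.

\begin{theorem}[Haxell \cite{Haxell}; see also \cite{GH}]\label{thm:haxell}
If a partitioned graph has no transversal, then for some $s\geq1$ there are $s$ parts, and a set $D$ of at most $2s-2$ vertices in their union, such that every vertex of these parts has a neighbor in $D$.
\end{theorem}

A graph is \emph{critical} if the removal of any edge increases its independence number. In a graph $H$, take an edge-minimal spanning subgraph with independence number $\alpha(H)$. We call the family $\cQ$ of its components a \emph{critical decomposition} of $H$. Its members are connected and critical, and $\sum_{Q\in\cQ}\alpha(Q)=\alpha(H)$.

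\section{Upper bounds for collapsibility numbers}\label{sec:tools}

As in \cite{KL}, we apply Lemma \ref{lem:tancer} one vertex at a time. Fix $G=(V,E)$ and $n\geq1$. A \emph{position} is a pair $(T,Z)$ of disjoint subsets of $V$. Here $T$ records the vertices at which we passed to the link, and $Z$ those not yet examined. A vertex $z\in Z$ is \emph{redundant} in this position if
\[
\alpha((T\cup S)+z)=\alpha(T\cup S)\qquad\text{for every }S\subset Z-z.
\]

\begin{lemma}\label{lem:game}
Let $\cP$ be a family of positions containing $(\emptyset,V)$, and let $d$ be a real number. Suppose that every $(T,Z)\in\cP$ satisfies the following conditions.
\begin{enumerate}
\item If $\alpha(T)<n$, then $|T|\leq d$.
\item If $Z\neq\emptyset$, then there is $z\in Z$ such that $(T,Z-z)\in\cP$, and either $z$ is redundant or $(T+z,Z-z)\in\cP$.
\end{enumerate}
Then $C(I_n(G))\leq d$.
\end{lemma}

\begin{proof}
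For $(T,Z)\in\cP$ with $\alpha(T)<n$, let $X(T,Z)=\{S\subset Z:\alpha(T\cup S)<n\}$. We prove $C(X(T,Z))\leq d-|T|$ by induction on $|Z|$.

If $Z=\emptyset$, the complex is $\{\emptyset\}$ and the first condition applies. Otherwise take $z$ as in the second condition. If $\alpha(T+z)\geq n$, then $X(T,Z)=X(T,Z-z)$. In the remaining case $z$ is a vertex of $X(T,Z)$, with deletion $X(T,Z-z)$ and link $X(T+z,Z-z)$, and $X(T,Z)$ is a cone over $z$ if $z$ is redundant. Lemma \ref{lem:tancer} completes the induction. Finally, $I_n(G)=X(\emptyset,V)$.
\end{proof}

The second tool finds redundant vertices by counting edges. Its proof adapts the matching argument behind Tarsi's lemma on minimally unsatisfiable formulas \cite{AL} and Kullmann's matching autarkies \cite{Kullmann}.

Let $\cQ$ be a family of vertex-disjoint subgraphs of a graph $H$. An edge of $H$ is \emph{external} if it is not an edge of a member of $\cQ$. For $\cA\subset\cQ$, let $V(\cA)$ be the set of vertices covered by $\cA$, and let $e(\cA)$ be the number of external edges with at least one end in $V(\cA)$.

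Given $U\subset V(H)$, call a function $t:\cQ\to\mathbb Z$ \emph{admissible for $U$} if the following holds: whenever $B$ is a set of at most $t(Q)$ vertices of $Q\in\cQ$, each incident with an external edge, some maximum independent set of $Q$ lies in $U\setminus B$. This is vacuous for members with $t(Q)<0$. Put
\[
\tau(\cA)=\sum_{Q\in\cA}t(Q)-e(\cA).
\]

\begin{lemma}\label{lem:select}
Let $t$ be admissible for $U$, and let $\cA\subset\cQ$ satisfy $\tau(\cA)\geq\tau(\cB)$ for all $\cB\subset\cA$. Then $H$ has an independent set $J\subset U$ that consists of a maximum independent set of each member of $\cA$ and satisfies $N(J)\subset V(\cA)$. Consequently,
\begin{equation}\label{eq:split}
\alpha(W)=|J|+\alpha(W\setminus V(\cA))\qquad\text{whenever }J\subset W\subset V(H).
\end{equation}
\end{lemma}

\begin{proof}
Consider the external edges that meet $V(\cA)$. For $\cB\subset\cA$, the number of them that meet no member of $\cA\setminus\cB$ is
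\[
e(\cA)-e(\cA\setminus\cB)\leq\sum_{Q\in\cB}t(Q),
\]
because $\tau(\cA)\geq\tau(\cA\setminus\cB)$. In particular, $t\geq0$ on $\cA$. By Hall's theorem, each of these edges can be assigned to a member of $\cA$ that it meets, so that every $Q$ receives at most $t(Q)$ edges. For each edge, mark one of its ends in the member to which it is assigned.

In each $Q\in\cA$, choose a maximum independent set that lies in $U$ and has no marked vertex. Let $J$ be the union of these sets. Every external edge meeting $V(\cA)$ has a marked end, which lies in $V(\cA)\setminus J$. Hence $J$ is independent and $N(J)\subset V(\cA)$. Since also $\alpha(V(\cA))\leq\sum_{Q\in\cA}\alpha(Q)=|J|$, we get \eqref{eq:split}.
\end{proof}

\section{Critical graphs}\label{sec:critical}

This section provides auxiliary lower bounds on the number of edges of a critical graph. Related bounds appear in \cite{GV,CGJ}, and our use of a linear potential is modelled on the work of Kostochka and Yancey \cite{KY} on color-critical graphs. For an integer $p\geq1$ and a graph $G=(V,E)$, let
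\[
\rho_p(G)=p|V|-|E|-\left(\binom p2+1\right)\alpha(G).
\]
Direct calculation gives
\begin{align}
\rho_p(K_q)&=q-1-\binom{p-q}{2}, \label{eq:clique}\\
\rho_p(G)&=\rho_{p-1}(G)+|V|-(p-1)\alpha(G)\qquad(p\geq2). \label{eq:step}
\end{align}
Since $\binom p2+1=pc_p/2$, we also have
\begin{equation}\label{eq:ratio}
\rho_p(G)=\frac p2\bigl(|V|-c_p\,\alpha(G)\bigr)+\frac12\sum_{u\in V}(p-\deg u).
\end{equation}
If $\cQ$ is a critical decomposition of $G$, then
\begin{equation}\label{eq:decomp}
\rho_p(G)=\sum_{Q\in\cQ}\rho_p(Q)-e(\cQ).
\end{equation}

\begin{lemma}\label{lem:plus}
Let $Q$ be connected and critical, and let $B$ be an inclusion-minimal set meeting all maximum independent sets of $Q$. Obtain $Q^+$ by adding a new vertex with neighborhood $B$. Then $Q^+$ is connected and critical, and $\rho_p(Q^+)=\rho_p(Q)+p-|B|$.
\end{lemma}

\begin{proof}
The set $B$ is nonempty, and $\alpha(Q^+)=\alpha(Q)$. Removing an edge of $Q$ increases the independence number because $Q$ is critical. Removing a new edge increases it because $B$ is minimal.
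\end{proof}

\begin{lemma}\label{lem:remove}
Let $G=(V,E)$ be connected and critical with $|V|\geq2$. Let $v\in V$, and let $\cQ$ be a critical decomposition of $G-v$, viewed as a family of subgraphs of $G$. Then $\sum_{Q\in\cQ}\alpha(Q)=\alpha(G)$, and every function $t$ that is admissible for $V$ satisfies
\[
\rho_p(G)\leq p-1-\sum_{Q\in\cQ}\bigl(t(Q)-\rho_p(Q)\bigr).
\]
\end{lemma}

\begin{proof}
Removing an edge at $v$ creates an independent set of size $\alpha(G)+1$ containing $v$. Thus $\alpha(G-v)=\alpha(G)$, which gives the first assertion. It follows that
\[
\rho_p(G)=p+\sum_{Q\in\cQ}\rho_p(Q)-e(\cQ),
\]
so it suffices to show that $\tau(\cQ)<0$.

Otherwise, Lemma \ref{lem:select} applies to a nonempty $\cA\subset\cQ$ that maximizes $\tau$. By \eqref{eq:split}, $\alpha(G)=\alpha(V(\cA))+\alpha(V\setminus V(\cA))$. As $v\notin V(\cA)$ and $G$ is connected, some edge leaves $V(\cA)$. Its removal does not increase the independence number, a contradiction.
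\end{proof}

\begin{lemma}\label{lem:potential}
Let $G=(V,E)$ be connected and critical, and let $p\geq1$.
\begin{enumerate}
\item[(i)] $\rho_p(G)\leq p-1$.
\item[(ii)] Every set of at most $\rho_p(G)$ vertices is disjoint from some maximum independent set of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) follows from (i) and Lemma \ref{lem:plus}. We prove (i) by induction on $p$, and for fixed $p$ on $|E|$. The case $p=1$ follows from $|E|\geq|V|-1$. Let $p\geq2$.

Suppose first that all degrees are at most $p-1$. Build an independent set greedily, each time choosing a vertex and deleting it together with its neighbors. By connectivity, every vertex after the first can be chosen adjacent to a deleted vertex. The first step then deletes at most $p$ vertices, and each later step at most $p-1$. Hence $|V|\leq(p-1)\alpha(G)+1$, and (i) follows from \eqref{eq:step} and the induction hypothesis.

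Now let $\deg v\geq p$, and take $\cQ$ as in Lemma \ref{lem:remove}. It is enough to show that $t=\rho_p$ is admissible for $V$. If it is not, then for some $Q\in\cQ$ there is a minimal set $B$ meeting all maximum independent sets of $Q$, with $|B|\leq\rho_p(Q)$. By induction, $|B|\leq p-1$. So $Q^+$ has fewer edges than $G$, and $\rho_p(Q^+)\geq p$. This contradicts the induction hypothesis.
\end{proof}

Under a degree bound, only complete graphs come close to equality in (i).

\begin{proposition}\label{prop:stability}
Let $p\geq6$ and $\gamma_p=(p-2)(p-6)/32$. If $G=(V,E)$ is connected, critical and not complete, and has maximum degree at most $p$, then
\[
\rho_p(G)\leq p-1-\gamma_p .
\]
In particular, $\rho_p(G)\leq0$ if $p\geq39$.
\end{proposition}

\begin{proof}
We again use induction on $p$ and then on $|E|$. The case $p=6$ is contained in Lemma \ref{lem:potential}. Let $p\geq7$.

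Suppose first that all degrees are at most $d=p-1$. By \eqref{eq:ratio}, $|V|\leq c_d\,\alpha(G)+2\rho_d(G)/d$. Using \eqref{eq:step}, the induction hypothesis and $\alpha(G)\geq2$, we get
\begin{align*}
\rho_p(G)&\leq\left(1+\frac2d\right)\rho_d(G)-\left(1-\frac2d\right)\alpha(G)\\
&\leq d-1+\frac2d-\left(1+\frac2d\right)\gamma_d
= d-\gamma_{d+1}-\frac{23-40/d}{32}.
\end{align*}
This is less than $p-1-\gamma_p$.

Now let $\deg v=p$, and take $\cQ$ as in Lemma \ref{lem:remove}. Put $\lambda=\lceil\gamma_p\rceil$ and
\[
t(Q)=\begin{cases}|V(Q)|-1&\text{if $Q$ is complete,}\\ \rho_p(Q)+\lambda&\text{otherwise.}\end{cases}
\]
We check that $t$ is admissible for $V$. This is clear for complete members. For any other member $Q$, induction gives $t(Q)\leq p-1$. Suppose that a set $B$ of at most $t(Q)$ vertices, each incident with an external edge, meets all maximum independent sets of $Q$, and take $B$ minimal. Then $Q^+$ is not complete, has maximum degree at most $p$, and has fewer edges than $G$. But $\rho_p(Q^+)\geq p-\lambda>p-1-\gamma_p$, contrary to the induction hypothesis.

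By \eqref{eq:clique}, all the terms $t(Q)-\rho_p(Q)$ in Lemma \ref{lem:remove} are nonnegative. If some member is not complete, its term equals $\lambda$ and we are done. So assume that $\cQ$ consists of $\alpha(G)$ complete graphs. Let $q$ be the smallest of their orders, and put $k=p+1-q$. If $k\geq(p+2)/4$, then a smallest member contributes $\binom{k-1}2\geq\gamma_p$, and again we are done. We may therefore assume that $4k<p+2$.

No member of $\cQ$ lies inside $N(v)$. Otherwise $V$ would be partitioned into $\alpha(G)$ cliques; criticality would forbid edges between them, and connectivity would make $G$ complete. Hence the sets $V(Q)\setminus N(v)$ are nonempty. Consider them as the parts of the graph formed by the external edges among their vertices. This graph has maximum degree at most $k$. It has no transversal, since adding $v$ to one would give an independent set of size $\alpha(G)+1$ in $G$. By Theorem \ref{thm:haxell}, for some $s\geq2$ we have
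\[
sq-p\leq(2s-2)k,\qquad\text{that is,}\qquad s(p+1-3k)\leq p-2k .
\]
Since $p+1-3k>0$, this implies $2(p+1-3k)\leq p-2k$, or $p+2\leq4k$. This is a contradiction.

For the last assertion, note that $\gamma_p>p-2$ when $p\geq39$, and that $\rho_p(G)$ is an integer.
\end{proof}

\section{Graphs with bounded maximum degree}\label{sec:degree}

\subsection{A bound in terms of the independence number}

We first prove an estimate that needs no assumption on the degrees.

\begin{proposition}\label{prop:general}
For every graph $G=(V,E)$ and all $n,p\geq1$,
\[
C(I_n(G))\leq|V|-\rho_p(G).
\]
\end{proposition}

\begin{proof}
Fix a critical decomposition $\cQ$ of $G$. For $T\subset V$, put
\[
t_T(Q)=\rho_p(Q)-|V(Q)\setminus T|.
\]
By Lemma \ref{lem:potential}(ii), $t_T$ is admissible for $T$. Let $\tau_T$ be the corresponding function on subfamilies. Let $\cP$ consist of the positions $(T,Z)$ such that $\tau_T(\cA)\leq0$ for all $\cA\subset\cQ$.

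Lemma \ref{lem:potential}(ii) also gives $\rho_p(Q)<|V(Q)|$, so $(\emptyset,V)\in\cP$. If $(T,Z)\in\cP$, then $\tau_T(\cQ)\leq0$, which by \eqref{eq:decomp} says that $|T|\leq|V|-\rho_p(G)$.

Let $(T,Z)\in\cP$ and $z\in Z$. Clearly $(T,Z-z)\in\cP$. If $(T+z,Z-z)\notin\cP$, then $\tau_T(\cA)=0$ for some $\cA$ with $z\in V(\cA)$. Lemma \ref{lem:select} applies to $\cA$ and gives a set $J\subset T$, and \eqref{eq:split} shows that $z$ is redundant. The proposition follows from Lemma \ref{lem:game}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alpha}]
Write $C=C(I_n(G))$. Using $C\leq|V|$, Proposition \ref{prop:general} and \eqref{eq:ratio}, we obtain
\[
\frac\Delta2\,C\leq C+\left(\frac\Delta2-1\right)|V|\leq\frac\Delta2|V|-\rho_\Delta(G)\leq\frac\Delta2\,c_\Delta\,\alpha(G).\qedhere
\]
\end{proof}

\subsection{The case $\Delta\geq39$}

To replace $\alpha(G)$ by $n-1$, we must choose the order in which the vertices are examined. For the rest of this section, $G=(V,E)$ has maximum degree at most $\Delta$, where $\Delta\geq39$. We write $\rho=\rho_\Delta$, and we identify a clique with the complete subgraph that it spans.

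Let $T\subset V$, and let $\cK$ be a family of disjoint nonempty cliques of $G[T]$. Write $e_T(\cK)$ for the number $e(\cK)$ computed in $G[T]$, and put
\begin{gather*}
w_T(\cK)=\sum_{u\in V(\cK)}\bigl(\Delta-\deg_{G[T]}u\bigr),\\
\phi_T(\cK)=\sum_{K\in\cK}\rho(K)-e_T(\cK)-\frac12w_T(\cK).
\end{gather*}
We call $T$ \emph{balanced} if $\phi_T(\cK)\leq0$ for every such family $\cK$.

\begin{lemma}\label{lem:balanced}
A set with no clique of size $\Delta$ is balanced. Every balanced set $T$ satisfies $|T|\leq c_\Delta\,\alpha(T)$.
\end{lemma}

\begin{proof}
For any family $\cK$ of disjoint cliques in $G[T]$, counting degrees gives
\[
2e_T(\cK)+w_T(\cK)=\sum_{K\in\cK}|K|(\Delta+1-|K|).
\]
If all the cliques have size less than $\Delta$, the right side is at least $2\sum|K|$. Since $\rho(K)\leq|K|-1$, the first assertion follows.

Now let $T$ be balanced. Take a critical decomposition of $G[T]$, and let $\cK$ be the family of its complete members. By \eqref{eq:decomp} and Proposition \ref{prop:stability},
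\[
\rho(G[T])\leq\sum_{K\in\cK}\rho(K)-e_T(\cK)\leq\frac12w_T(\cK)\leq\frac12\sum_{u\in T}\bigl(\Delta-\deg_{G[T]}u\bigr).
\]
By \eqref{eq:ratio}, this means that $|T|\leq c_\Delta\,\alpha(T)$.
\end{proof}

Call a set \emph{twin-free} if no two of its vertices are twins in $G$. The next proposition is the main step.

\begin{proposition}\label{prop:stuck}
Let $(T,Z)$ be a position with $T$ balanced. Suppose that, for every $z\in Z$, the set $T+z$ is twin-free, is not balanced, and has a clique of size $\Delta$ containing $z$. Then $\alpha(T\cup Z)=\alpha(T)$.
\end{proposition}

\begin{proof}
For $z\in Z$, let $K_z\subset T$ be such that $K_z+z$ is a clique of size $\Delta$. Let $\cK_z$ be an inclusion-minimal family of disjoint cliques in $G[T+z]$ with $\phi_{T+z}(\cK_z)>0$. A family $\cK$ of cliques in $G[T]$ satisfies $\phi_{T+z}(\cK)\leq\phi_T(\cK)\leq0$, so $\cK_z$ covers $z$.

If $\cA\subsetneq\cK_z$, then $\phi_{T+z}(\cK_z)>\phi_{T+z}(\cA)$ and $w_{T+z}(\cK_z)\geq w_{T+z}(\cA)$. By integrality,
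\begin{equation}\label{eq:strict}
\sum_{K\in\cK_z}\rho(K)-e_{T+z}(\cK_z)\geq\sum_{K\in\cA}\rho(K)-e_{T+z}(\cA)+1 .
\end{equation}
Put $t(K)=\rho(K)-1$ for the member containing $z$, and $t(K)=\rho(K)$ for the other members. Since $\rho(K)\leq|K|-1$, this function is admissible for $T$. By \eqref{eq:strict}, Lemma \ref{lem:select} applies to $\cK_z$ in the graph $G[T+z]$. It gives an independent set $J_z\subset T$ that has one vertex in each member of $\cK_z$ and no neighbor in $T\setminus V(\cK_z)$.

Taking $\cA=\cK_z\setminus\{K\}$ in \eqref{eq:strict}, we see that each $K\in\cK_z$ sends at most
\begin{equation}\label{eq:few}
\rho(K)-1\leq|K|-2
\end{equation}
edges to $T\setminus V(\cK_z)$. In particular $\rho(K)\geq1$, so $\binom{\Delta-|K|}2<\Delta$ by \eqref{eq:clique}. As $(\Delta-2)(\Delta-5)/18>\Delta$, it follows that
\begin{equation}\label{eq:big}
|K|>(2\Delta+2)/3 .
\end{equation}

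\begin{claim}\label{claim:unique}
Let $K\in\cK_z$. If a clique $K'$ of $G[T+z]$ meets $K$ and $|K'|\geq|K|$, then $K'=K$.
\end{claim}

\begin{proof}
Suppose not, and put $a=|K\cap K'|\geq1$ and $b=|K'\setminus K|\geq1$. Looking at the degree of a common vertex, we get $|K\cup K'|\leq\Delta+1$, so $a\geq2|K|-\Delta-1$. If a vertex of $K'\setminus K$ belonged to another member $K''$ of $\cK_z$, then by \eqref{eq:big} its degree would be at least
\[
a+|K''|-1\geq2|K|+|K''|-\Delta-2>\Delta .
\]
Hence $K'\setminus K\subset T\setminus V(\cK_z)$. So $K$ sends at least $ab\geq a+b-1\geq|K|-1$ edges to this set, contradicting \eqref{eq:few}.
\end{proof}

A clique of size $\Delta+1$ consists of twins, so $T+z$ contains none. Thus, by Claim \ref{claim:unique}, the member of $\cK_z$ containing $z$ is $K_z+z$. Let
\[
\cL_z=\{K-z: K\in\cK_z\},\qquad\cL=\bigcup_{z\in Z}\cL_z .
\]

\begin{claim}\label{claim:disjoint}
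The sets $K_z$, $z\in Z$, are pairwise disjoint. Any two members of $\cL$ are equal or disjoint.
\end{claim}

\begin{proof}
Let $z\neq z'$. A vertex of $K_z\cap K_{z'}$ would have at least $|K_z\cup K_{z'}|+1$ neighbors. This forces $K_z=K_{z'}$, and then all vertices of $K_z$ are twins, a contradiction.

Next suppose that $K\in\cK_z$ is contained in $T$ and meets a member $K'$ of $\cL_{z'}$. If $K'\in\cK_{z'}$, Claim \ref{claim:unique} applied to the smaller of the two gives $K=K'$. Otherwise $K'=K_{z'}$. In this case $|K|\leq\Delta-1$, since otherwise the claim, applied to $K_{z'}+z'\in\cK_{z'}$, would give $z'\in K$. Applying the claim to $K\in\cK_z$ now gives $K=K_{z'}$.
\end{proof}

Order $Z$ arbitrarily. For each $K\in\cL$, take the first $z$ with $K\in\cL_z$, and select the vertex of $J_z\cap K$. All neighbors in $T$ of a vertex selected from $J_z$ lie in members of $\cL_z$, and these members received their vertex from $J_z$ or from an earlier set. Hence two adjacent selected vertices would have to come from the same set $J_z$, which is impossible.

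The selected vertices therefore form an independent set of size $|\cL|$ with no neighbor in $T'=T\setminus V(\cL)$. So $\alpha(T)\geq|\cL|+\alpha(T')$. On the other hand, replacing each $K_z$ by $K_z+z$ turns $\cL$ into a cover of $(T\cup Z)\setminus T'$ by $|\cL|$ cliques. Thus $\alpha(T\cup Z)\leq|\cL|+\alpha(T')\leq\alpha(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cP$ consist of the positions $(T,Z)$ in which $T$ is balanced and twin-free, and at least one of the following holds:
\begin{itemize}
\item[(a)] $T$ has no clique of size $\Delta$;
\item[(b)] every $z\in Z$ lies in a clique of size $\Delta$ in $T+z$.
\end{itemize}
This family contains $(\emptyset,V)$ and is closed under removing a vertex from $Z$. By Lemma \ref{lem:balanced}, it satisfies the first condition of Lemma \ref{lem:game} with $d=c_\Delta(n-1)$. We check the second condition. Let $(T,Z)\in\cP$ with $Z\neq\emptyset$.

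If some $z\in Z$ has a twin in $T$, then $z$ is redundant, as it can be exchanged for its twin in any independent set. So assume that $T+z$ is twin-free for all $z\in Z$.

If (b) fails for a vertex $z$, then (a) holds for $T$ and also for $T+z$. By Lemma \ref{lem:balanced}, $(T+z,Z-z)\in\cP$.

Finally, suppose that (b) holds. If $T+z$ is balanced for some $z\in Z$, then $(T+z,Z-z)\in\cP$. Otherwise Proposition \ref{prop:stuck} gives $\alpha(T\cup Z)=\alpha(T)$, and every vertex of $Z$ is redundant.
\end{proof}

\section{Lower bounds on Leray numbers}\label{sec:lower}

We now prove Theorem \ref{thm:lower}. Throughout this section $\Delta\geq3$, and every graph comes with a partition into cliques. Transversals refer to this partition.

We first build a graph $F$ whose parts have average size $c_\Delta$, and in which any vertex can be forced into all transversals by forbidding some vertices of a small boundary set. We then attach a small control graph to many copies of $F$. Homology is detected by the following lemma.

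\begin{lemma}\label{lem:sphere}
Let $W$ and $Y$ be disjoint sets with $W\neq\emptyset$, and let $X$ be a complex of subsets of $W\cup Y$. Suppose that:
\begin{enumerate}
\item $W$ is a maximal face of $X$;
\item for each $v\in W$ there is $y\in Y$ with $(W-v)+y\in X$;
\item if $S\subset W$ and $\emptyset\neq Y'\subset Y$, and $S+y\in X$ for all $y\in Y'$, then $S\cup Y'\in X$.
\end{enumerate}
Then $\tilde H_{|W|-1}(X)\neq0$.
\end{lemma}

\begin{proof}
For each $y\in Y$ that is a vertex of $X$, let $X_y=\{\sigma:\sigma+y\in X\}$. By the first two conditions, the union of these complexes is $X'=X\setminus\{W\}$. By the third, the intersection of the complexes $X_y$ over a nonempty set of indices is a cone over any of these indices. Hence $X'$ has trivial reduced homology, and $\tilde H_{|W|-1}(X)\cong H_{|W|-1}(X,X')\cong\mathbb R$.
\end{proof}

\subsection{A graph in which every vertex can be forced}

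Fix $j\geq1$, and put $\ell=\Delta j$ and $m=(\Delta-1)(\Delta-2)j$. A \emph{block} consists of disjoint cliques $A_1,\dots,A_\ell$, of which $2j$ have size $\Delta$ and $(\Delta-2)j$ have size $\Delta-1$. Each $A_i$ has two distinguished vertices $l_i$ and $r_i$, and $r_i$ is joined to $l_{i+1}$ for $i<\ell$. A block has $c_\Delta\ell$ vertices. Chains of cliques of this kind are familiar from constructions of graphs without transversals; see \cite{HW}.

The vertices that are not distinguished are called \emph{inputs}. Their number is
\[
2j(\Delta-2)+(\Delta-2)j(\Delta-3)=m .
\]
All vertices of the cliques of size $\Delta-1$ are called \emph{outputs}, and there are $m$ of these as well. A vertex may be both an input and an output. The inputs, together with $l_1$ and $r_\ell$, are the \emph{terminals}. If we add one edge at each terminal and one edge at each output, all degrees become $\Delta$.

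For a terminal $x\in A_i$, let
\[
J_x=\{r_1,\dots,r_{i-1},x,l_{i+1},\dots,l_\ell\}.
\]
Working inward from both ends of the block, we see that $J_x$ is the only transversal that contains no terminal other than $x$. The sets $J_x$ cover the block.

We connect blocks in the pattern of a butterfly network. Take blocks $P(h,\mathbf u)$ for $0\leq h\leq m$ and $\mathbf u\in[m]^m$, and call $h$ the \emph{layer}. In each block, number the inputs and the outputs by $[m]$. For $h\geq1$ and $a\in[m]$, join input $a$ of $P(h,\mathbf u)$ to output $u_h$ of $P(h-1,\mathbf u')$, where $\mathbf u'$ is obtained from $\mathbf u$ by changing the $h$-th coordinate to $a$. Each output is used at most once. Call the resulting graph $F$. It has $N=\ell(m+1)m^m$ parts and $c_\Delta N$ vertices.

The \emph{boundary} $\partial$ consists of the vertices $l_1,r_\ell$ of all blocks and the inputs of layer $0$. The maximum degree of $F$ is at most $\Delta$, boundary vertices have degree at most $\Delta-1$, and
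\begin{equation}\label{eq:boundary}
|\partial|=2(m+1)m^m+m^{m+1}\leq3N/\ell .
\end{equation}

\begin{lemma}\label{lem:force}
For every vertex $v$ of $F$ there is $S_v\subset\partial$ such that $F$ has a transversal disjoint from $S_v$, and every such transversal contains $v$.
\end{lemma}

\begin{proof}
Let $v$ lie in $P_0=P(h,\mathbf u)$. The \emph{ancestors} are the blocks $P(h',\mathbf u')$ with $h'\leq h$ for which $\mathbf u'$ agrees with $\mathbf u$ outside the coordinates $h'+1,\dots,h$. Each input of an ancestor in a positive layer is joined to an ancestor in the preceding layer. Each ancestor other than $P_0$ sends exactly one edge to an ancestor in the next layer.

We choose a terminal $x(P)$ in each ancestor $P$, in decreasing order of layers. First choose $x(P_0)$ with $v\in J_{x(P_0)}$. For another ancestor $P$, let $yy'$ be its edge to an ancestor $P'$ in the next layer, with $y\in P$. Choose $x(P)$ so that
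\[
y\in J_{x(P)}\quad\Longleftrightarrow\quad y'\neq x(P').
\]
This is possible because the sets $J_x$ cover $P$ and the part containing $y$ has another vertex. Let $S_v$ consist of the boundary vertices of the ancestors, except for the chosen terminals.

Let $J$ be a transversal disjoint from $S_v$. By induction on the layer, $J$ contains no terminal of an ancestor $P$ other than $x(P)$, and so it agrees with $J_{x(P)}$ on $P$. In particular, $v\in J$.

Conversely, take $J_{x(P)}$ in every ancestor $P$, and $J_{l_1}$ in every other block. Each edge between blocks joins an input to an output in the preceding layer. The only inputs taken are among the terminals $x(P)$, and the outputs joined to them in the preceding layer are not taken. So this is a transversal, and it avoids $S_v$.
\end{proof}

\subsection{The control graph}

Write $V(F)=\{v_1,\dots,v_r\}$ and $\partial=\{u_1,\dots,u_s\}$. A \emph{wire of length $k$} is a path $a_1b_1a_2b_2\cdots a_kb_k$ with parts $\{a_i,b_i\}$. A transversal that avoids $a_i$ contains $b_h$ for all $h\geq i$.

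For $M\geq1$, let $G$ consist of $M$ copies of $F$ and the following pieces.
\begin{itemize}
\item A \emph{selector}. It is obtained from triangles $\{x_i,y_i,z_i\}$, $i\in[r]$, by adding the edges $z_ix_{i+1}$ and deleting the vertices $x_1$ and $z_r$. Its parts are what remains of the triangles.
\item For each $i\in[r]$, a wire $R_i$ of length $s$, whose vertex $a_1$ is joined to $y_i$.
\item For each $k\in[s]$, a wire $R'_k$ of length $r+M$. For $h\in[M]$, its vertex $b_{r+h}$ is joined to the vertex $u_k$ in the $h$-th copy of $F$.
\end{itemize}
Finally, whenever $u_k\in S_{v_i}$, join the vertex $b_k$ of $R_i$ to the vertex $a_i$ of $R'_k$.

The new vertices have degree at most $3$, and each copy of a boundary vertex gains one edge. So $G$ has maximum degree at most $\Delta$. Its number of parts is
\[
n_M=M(N+s)+2rs+r .
\]
For $n\geq n_M$, we add $n-n_M$ isolated vertices as further parts. The independent sets of size $n$ in $G$ are then exactly its transversals.

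Let $T$ be the set of vertices in the copies of $F$, let $Y=\{y_1,\dots,y_r\}$, and let $U$ be the set of all other vertices.

\begin{lemma}\label{lem:control}
Let $S\subset T$ and $Y'\subset Y$. The set $U\cup S\cup Y'$ contains a transversal of $G$ if and only if there is $y_i\in Y'$ such that, in every copy of $F$, the set $S$ contains a transversal disjoint from $S_{v_i}$.
\end{lemma}

\begin{proof}
A transversal of $G$ that avoids $Y$ would contain $z_1,z_2,\dots,z_{r-1}$ in turn, and then could not meet the last part of the selector. So every transversal contains some $y_i$. It then contains all the vertices $b_k$ of $R_i$. For each $u_k\in S_{v_i}$, it therefore contains $b_{r+1},\dots,b_{r+M}$ in $R'_k$, and so it avoids all copies of $u_k$.

Conversely, suppose that transversals of the copies avoiding $S_{v_i}$ are given. Add to them $z_1,\dots,z_{i-1},y_i,x_{i+1},\dots,x_r$ and the isolated vertices. Add also all $b$-vertices of $R_i$ and of the wires $R'_k$ with $u_k\in S_{v_i}$, and all $a$-vertices of the remaining wires. The result is a transversal of $G$.
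\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Lemmas \ref{lem:force} and \ref{lem:control}, $\alpha(G)=n$ and $U\cup T\in I_n(G)$. For a nonempty set $W\subset T$, consider
\[
X_W=\lk\bigl(I_n(G),\,U\cup(T\setminus W)\bigr),
\]
a complex of subsets of $W\cup Y$. We check the conditions of Lemma \ref{lem:sphere}, using the same two lemmas. The set $W$ is a face, and no set $W+y_i$ is a face. If $v\in W$ is a copy of $v_i$, then $(W-v)+y_i$ is a face, because every transversal of $F$ avoiding $S_{v_i}$ contains $v_i$. The third condition is immediate from Lemma \ref{lem:control}. Hence $\tilde H_{|W|-1}(X_W)\neq0$.

Taking $W=T$ and applying Lemma \ref{lem:leraylink}, we obtain
\[
L(I_n(G))\geq|T|=c_\Delta MN .
\]
Next, let $J$ be a transversal of $G$ with $J\cap Y=\{y_1\}$, and put $A=J-y_1$ and $W=T\setminus A$. Then $A$ is independent of size $n-1$, and $X_W$ is the link of a face in $\lk(I_n(G),A)$. Therefore
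\[
L(\lk(I_n(G),A))\geq|W|=(c_\Delta-1)MN .
\]

Given a large $n$, take the largest $M$ with $n_M\leq n$. For fixed $j$, as $n\to\infty$,
\[
\frac{MN}{n}\longrightarrow\frac{N}{N+s}\geq\frac1{1+3/\ell}
\]
by \eqref{eq:boundary}. Choosing $j$ large enough in terms of $\Delta$ and $\varepsilon$ completes the proof.
\end{proof}

\section{Open problems}\label{sec:open}

Our proof of Theorem \ref{thm:main} depends on the fact that, for $\Delta\geq39$, the only connected critical graphs with maximum degree at most $\Delta$ and positive $\rho_\Delta$ are large cliques. We have not tried to optimize the number $39$, but this fact fails for small $\Delta$. For example, every odd cycle has $\rho_3=2$.

\begin{problem}
Does $g_\Delta(n)/n$ tend to $c_\Delta$ for every $\Delta\geq3$? In particular, is $g_3(n)=(8/3+o(1))n$?
\end{problem}

By Theorem \ref{thm:alpha}, a negative answer would require graphs whose independence number exceeds $n$ by a constant factor.

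The boundary and the control graph in Section \ref{sec:lower} cause a loss that is sublinear in $n$ but unbounded.

\begin{problem}
For fixed $\Delta\geq39$, what is the order of magnitude of $c_\Delta n-g_\Delta(n)$?
\end{problem}

Finally, Theorem \ref{thm:lower} shows that the constant in Corollary \ref{cor:rainbow} cannot be lowered by a better general bound on the collapsibility or Leray number of $I_n(G)$. It gives no lower bound on $f_G(n)$, and the exact growth rate of that parameter is not determined here.

\begin{thebibliography}{99}

\bibitem{ABKK}
R.~Aharoni, J.~Briggs, J.~Kim, and M.~Kim.
Rainbow independent sets in certain classes of graphs.
arXiv:1909.13143.

\bibitem{AL}
R.~Aharoni and N.~Linial.
Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas.
{\em J. Combin. Theory Ser. A}, 43:196--204, 1986.

\bibitem{Bjorner}
A.~Bj\"orner.
Topological methods.
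In {\em Handbook of Combinatorics}, pages 1819--1872. North-Holland, 1995.

\bibitem{CGJ}
W.~Cames van Batenburg, J.~Goedgebeur, and G.~Joret.
Large independent sets in triangle-free cubic graphs: beyond planarity.
{\em Adv. Comb.}, Paper No.~7, 2020.

\bibitem{GV}
I.~Gitler and C.~E. Valencia.
On bounds for some graph invariants.
arXiv:math/0510387.

\bibitem{GH}
A.~Graf and P.~Haxell.
Finding independent transversals efficiently.
arXiv:1811.02687.

\bibitem{Haxell}
P.~E. Haxell.
A condition for matchability in hypergraphs.
{\em Graphs Combin.}, 11:245--248, 1995.

\bibitem{HW}
P.~Haxell and R.~Wdowinski.
Constructing graphs with no independent transversals.
{\em Electron. J. Combin.}, 31(2):P2.39, 2024.

\bibitem{KM05}
G.~Kalai and R.~Meshulam.
A topological colorful Helly theorem.
{\em Adv. Math.}, 191:305--311, 2005.

\bibitem{KM06}
G.~Kalai and R.~Meshulam.
Intersections of Leray complexes and regularity of monomial ideals.
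{\em J. Combin. Theory Ser. A}, 113:1586--1592, 2006.

\bibitem{KL}
M.~Kim and A.~Lew.
Complexes of graphs with bounded independence number.
arXiv:1912.12605.

\bibitem{KY}
A.~Kostochka and M.~Yancey.
Ore's conjecture on color-critical graphs is almost true.
{\em J. Combin. Theory Ser. B}, 109:73--101, 2014.

\bibitem{Kullmann}
O.~Kullmann.
Lean clause-sets: generalizations of minimally unsatisfiable clause-sets.
{\em Discrete Appl. Math.}, 130:209--249, 2003.

\bibitem{Tancer}
M.~Tancer.
Strong $d$-collapsibility.
{\em Contrib. Discrete Math.}, 6(2):32--35, 2011.

\bibitem{Wegner}
G.~Wegner.
$d$-collapsing and nerves of families of convex sets.
{\em Arch. Math.}, 26:317--321, 1975.

\end{thebibliography}

\end{document}
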